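# Long-time asymptotics of the Riemann problem for polarization waves: proof, correction and extension of the Whitham classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the easy-plane Landau–Lifshitz equation for smooth initial data joining two arbitrary finite-gap waves with real spectrum. We attach a sign to each spectral band of such a wave. On all but finitely many rays, the solution is within $O(t^{-1/2})$ of a wave whose signed spectrum is that of the right state below a threshold and that of the left state above it. No smallness or absence of solitons is assumed. For constant states, this proves the wave structures found by Ivanov, Kamchatnov, Congy and Pavloff through Whitham theory, with one exception, and gives all 96 generic patterns by a single rule. Eight patterns contain a two-phase wave missing from their classification. In two of these an unmodulated cnoidal wave had been predicted.

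## I. Introduction

Near the miscibility threshold, the polarization of a two-component Bose–Einstein condensate decouples from its total density [1]. It then obeys the Landau–Lifshitz (LL) equation of an easy-plane ferromagnet [2]. A basic question for such a medium is what happens when two different flows are brought into contact. Since the work of Gurevich and Pitaevskii [3], this Riemann problem has usually been studied with Whitham's modulation theory, for instance for the nonlinear Schrödinger (NLS) [4] and Kaup–Boussinesq (KB) [5] equations.

Ivanov, Kamchatnov, Congy and Pavloff [6] treated the LL equation in this way. They found that the map from Riemann invariants to physical variables is four-valued, and that contact dispersive shocks occur alongside rarefaction waves and cnoidal shocks. Their analysis is formal and supported by numerics. It assumes that the pattern consists of one-phase waves, and for general boundary states it gives construction principles and examples.

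Inverse scattering has been applied to special cases. Bikbaev and Sharipov [7] obtained LL asymptotics for soliton-free data having the same spectral curve, and the same distinguished real torus, at both infinities. No shock forms in that setting. Gamayun, Miao and Ilievski [8] computed the scattering data of a domain wall and found its spreading in the hydrodynamic approximation. For the Korteweg–de Vries and NLS equations, Bikbaev [9] described the transition between different finite-gap states by a curve with one moving branch point. Rigorous results for the defocusing NLS equation with constant states are given in [10,11], and direct scattering for its periodic steps is studied in [12]. These equations have self-adjoint spectral problems and no contact shocks.

In this paper we solve the long-time problem for the LL equation with any two finite-gap states of real spectrum. These include all the constant states of [6]. The key datum is a sign, the Krein signature, carried by each spectral band. On the ray $x/t=\Xi(\mu)$, where $\Xi$ is an explicit increasing function, the local wave has the bands and signs of the right state for $\lambda<\mu$ and those of the left state for $\lambda>\mu$. If opposite signs meet at $\mu$, an additional oscillation of finite amplitude appears. This produces the contact shocks of [6], and also a two-phase structure absent there.

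The proof uses the $g$-function and local models of the nonlinear steepest descent method [13–15]. It needs no global model problem: the transfer matrix is unitary on part of the real axis, and the maximum principle spreads this bound over the plane.

Section II presents the model, and Sec. III the waves and the function $\Xi$. Section IV constructs the solution and its local models. Section V proves the main theorem and derives the classification. Section VI discusses the results.

## II. The model

The unit spin vector obeys
$$\mathbf S_t=\mathbf S\times(\mathbf S_{xx}-S_3\mathbf e_z).\tag{1}$$
We write $w=S_3$ for the relative density, $s=S_1+iS_2$, and $v=(\arg s)_x$ for the relative velocity. For a real vector $\mathbf B$ put
$$\langle\mathbf B\rangle=\begin{pmatrix}\lambda B_3&(\lambda-1)(B_1-iB_2)\\(\lambda+1)(B_1+iB_2)&-\lambda B_3\end{pmatrix}.$$
Equation (1) is the compatibility condition of $T_x=UT$ and $T_t=VT$, where
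$$U=-\tfrac i2\langle\mathbf S\rangle,\qquad V=-\tfrac i2\big(\langle\mathbf S\times\mathbf S_x-\lambda\mathbf S\rangle+w\sigma_3\big).\tag{2}$$
This is the usual Lax pair [16] in a gauge that makes it polynomial in $\lambda$.

Let $B^*(\lambda)=B(\bar\lambda)^\dagger$ and $J=\mathrm{diag}(\lambda+1,\lambda-1)$. We call a traceless holomorphic matrix $B$ *symmetric* if $(JB)^*=JB$. Equivalently,
$$B=\begin{pmatrix}f&(\lambda-1)h^*\\(\lambda+1)h&-f\end{pmatrix},\quad f=f^*,\qquad\text{and then}\quad B^2=f^2+(\lambda^2-1)hh^*.\tag{3}$$
The matrices $iU$ and $iV$ are symmetric. The solution $T$ equal to $I$ at $x=t=0$ is unimodular and entire in $\lambda$, of order at most two. It satisfies
$$T^*JT=J,\qquad T|_{\lambda=-1}\,e_1=\gamma e_1,\qquad T|_{\lambda=1}\,e_2=\gamma e_2,\tag{4}$$
with one scalar $\gamma(x,t)$. Two consequences will be important.

- For real $\lambda>1$ we have $J>0$, so $T$ is bounded uniformly in $x$ and $t$.
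- Conjugation by $T$ preserves symmetry. Where $-1<\lambda<1$ and $B^2>0$, the Hermitian matrix $JB$ is definite, so conjugation also preserves the sign of $f$.

Every smooth profile has a unique formal series [16]
$$\mathcal W=\mathbf S\cdot\boldsymbol\sigma+\sum_{j\ge1}\mathcal W_j\lambda^{-j},\qquad \mathcal W_x=[U,\mathcal W],\qquad\mathcal W^2=1.\tag{5}$$
Indeed, the two equations fix recursively the commutator and anticommutator of $\mathcal W_{j+1}$ with $\mathcal W_0=\mathbf S\cdot\boldsymbol\sigma$. The first equation also shows, by induction, that $\partial_x^m\mathbf S$ is a fixed polynomial in the entries of $\mathcal W_0,\dots,\mathcal W_m$.

## III. Finite-gap waves and Whitham equations

### A. Signed spectra

A *signed spectrum* is a step function $\kappa:(-1,1)\to\{-1,0,1\}$, its values at the jumps being disregarded. Its *gaps* are the maximal open intervals where $\kappa=0$.

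Let $P$ be the monic polynomial with a simple root at each end of a gap and a double root wherever $\kappa$ jumps between $1$ and $-1$. Write $\deg P=2n$, and let $k=\sqrt P\sim\lambda^n$ be cut along the gaps. The *bands* are the maximal real intervals where $P>0$.

Let $\mathcal M(\kappa)$ be the set of symmetric polynomial matrices $\mathcal L$ of degree $n$ such that
$$\mathcal L^2=P,\qquad \operatorname{sgn}(f/k)=\kappa\quad\text{wherever }\kappa\neq0 .$$
By (3), $f^2\ge P$ on $[-1,1]$, so the sign need only be checked at one point of each band in $(-1,1)$. The set $\mathcal M(\kappa)$ is compact, since $\mathcal L^2=P$ bounds $\mathcal L$ on $2\le\lambda\le3$. At a double root $f\ne0$, because $f/k$ jumps there. In particular, $\mathcal L$ never vanishes.

The leading coefficient of $\mathcal L$ is $\mathbf S\cdot\boldsymbol\sigma$ for a unit vector $\mathbf S$. With $U$ built from this vector,
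$$\mathcal L_x=[U,\mathcal L]\tag{6}$$
is a polynomial flow on $\mathcal M(\kappa)$. We call the resulting profiles $\mathbf S(x)$ *waves with signed spectrum $\kappa$*. For such a wave $\mathcal W=\mathcal L/k$.

**Lemma 1.** *Let $e$ be the monic greatest common divisor of $P$ and $\lambda^2-1$, and $d=\deg e$. Let $\mathcal V$ be the space of symmetric matrices of degree at most $n$ with $e\mid f$. Then $\mathcal M(\kappa)\subset\mathcal V$. The map $\mathcal L\mapsto\mathcal L^2/e$, from $\mathcal V$ to real polynomials of degree at most $2n-d$, is a submersion at each point of $\mathcal M(\kappa)$.*

*Proof.* The inclusion follows from $f(\pm1)^2=P(\pm1)$. Put $h_1=(\lambda^2-1)h/e$. The complexified differential is
$$2f\,\delta(f/e)+h_1\,\delta h^*+h_1^*\,\delta h,$$
with independent variations of degrees at most $n-d$, $n-1$ and $n-1$.

A common zero of $f,h_1,h_1^*$ would be a multiple root of $P$ at which $f$ vanishes, so there is none. Their top coefficients do not all vanish, since $|\mathbf S|=1$. If $f\not\equiv0$, then $f$ and a generic combination of $h_1,h_1^*$ have nonzero resultant in degrees $n$ and $n+1-d$. The Sylvester map, and hence the differential, is onto. If $f\equiv0$, the gap is $(-1,1)$. Then $n=1$, $d=2$ and $h_1$ is a nonzero constant, so the claim is immediate. ∎

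Thus $\mathcal M(\kappa)$ has dimension $n$. For $n\ge1$, one dimension corresponds to rotation about $\mathbf e_z$, which leaves $n-1$ phases.

### B. Constant and one-phase solutions

For $n=0$ we have $\kappa\equiv\pm1$ and $\mathbf S=\pm\mathbf e_z$.

For $n=1$ we have $\mathcal L=\langle\mathbf S\rangle-v\sigma_3$, and (6) says that $w$ and $v$ are constant. The roots of $P$ are the dispersionless Riemann invariants
$$r_\pm=vw\pm\sqrt{(1-v^2)(1-w^2)}.$$
The signs of the lower and upper bands are $\kappa_-=\operatorname{sgn}(w+v)$ and $\kappa_+=\operatorname{sgn}(w-v)$. Conversely, $f(\pm1)^2=P(\pm1)$ gives
$$w-v=\kappa_+\sqrt{(1-r_-)(1-r_+)},\qquad w+v=\kappa_-\sqrt{(1+r_-)(1+r_+)}.\tag{7}$$
Every constant state with $|v|,|w|\le1$ is therefore a wave. The four pairs of signs label the four monotonicity triangles of [6].

For $n=2$ we obtain the cnoidal and trigonometric waves of [6], whose Riemann invariants are the roots of $P$. Their parameter $f_1$ is the coefficient of $\lambda$ in $f$. With $\kappa_\pm$ the signs of the outer bands,
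$$f_1=\tfrac12\big[\kappa_+\sqrt{P(1)}-\kappa_-\sqrt{P(-1)}\big].\tag{8}$$
These are the four values found in [6]. Since $f-w(\lambda^2-1)$ is a linear function fixed by $f(\pm1)$, the sign of the middle band decides in which of two intervals $w$ oscillates.

### C. The threshold and its velocity

Given signed spectra $\kappa_L,\kappa_R$ and $\mu\in\mathbb R$, define
$$\kappa_\mu(\lambda)=\begin{cases}\kappa_R(\lambda),&\lambda<\mu,\\ \kappa_L(\lambda),&\lambda>\mu.\end{cases}\tag{9}$$
Let $I_j=(a_j,a_j')$ be the nonempty intersections of the gaps of $\kappa_R$ with $(-\infty,\mu)$ and of the gaps of $\kappa_L$ with $(\mu,\infty)$. Put
$$g'(\lambda)=(\mu-\lambda)\prod_j\frac{\lambda-z_j}{\sqrt{(\lambda-a_j)(\lambda-a_j')}},\qquad\int_{I_j}g'\,d\lambda=0,\tag{10}$$
where each fraction tends to $1$ at infinity.

These are linear conditions on the monic polynomial $\prod(\lambda-z_j)$. Each forces a sign change in $I_j$, so the homogeneous system has only the zero solution. Hence the $z_j\in I_j$ exist and are unique.

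The primitive $g$ is single-valued off the intervals $\bar I_j$. We take it real on the rest of the real axis. The sum of its boundary values on each $I_j$ is then a real constant. At infinity,
$$g=\tfrac12(\Xi\lambda-\lambda^2)+\text{const}+O(\lambda^{-1}),\qquad \Xi(\mu)=2\mu+\sum_j(2z_j-a_j-a_j').\tag{11}$$

**Lemma 2.** *(a) In the upper half-plane, $\operatorname{Im}g$ vanishes exactly on one arc $\Gamma$ from $\mu$ to $i\infty$. It is positive to the left of $\Gamma$ and negative to the right.*

*(b) The function $\Xi$ is an increasing homeomorphism of $\mathbb R$. At each point of the upper half-plane, $\operatorname{Im}g$ increases strictly with $\mu$.*

*Proof.* (a) On the real axis outside the $\bar I_j$, $g'$ has the sign of $\mu-\lambda$. On the upper side of $I_j$, $\operatorname{Im}g'$ has the sign of $(\mu-\lambda)(z_j-\lambda)$. Together with the square-root behavior at the endpoints, this shows that $\operatorname{Im}g$ has the sign of $\mu-\lambda$ just above every real $\lambda\ne\mu$.

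At $\mu$, the function $g-g(\mu)$ vanishes to order $2$, $3/2$ or $1$, according as $\mu$ is an end of zero, one or two intervals. In each case exactly one arc of the zero set leaves $\mu$ upward. By (11), exactly one arc reaches infinity. There are no critical points and no closed level curves in the half-plane, so (a) follows.

(b) Let $u_\mu$ be $\operatorname{Im}g$ extended evenly to the lower half-plane. It is continuous, and harmonic off the real axis and across the $I_j$. Its Laplacian has density $2g'$ on the rest of the axis.

For $\mu_1<\mu_2$ put $u=u_{\mu_2}-u_{\mu_1}$. At a real point outside $[\mu_1,\mu_2]$, either $u$ vanishes or it is harmonic nearby. Along $(\mu_1,\mu_2)$ it is nonnegative and subharmonic, and by (a) it is positive just above that interval. Isolated points are removable for continuous subharmonic functions. Hence both $\max(u,0)$ and $\max(-u,0)$ are subharmonic in $\mathbb C$. Also
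$$u=\tfrac12\big(\Xi(\mu_2)-\Xi(\mu_1)\big)|\operatorname{Im}\lambda|+O(|\lambda|^{-1}).$$
If $\Xi(\mu_2)\le\Xi(\mu_1)$, the maximum principle would give $u\le0$, which is false. So $\Xi$ increases strictly. The maximum principle now gives $u\ge0$, and hence $u>0$ off the real axis.

For continuity, let $\mu$ approach a limit, along a sequence on which the $z_j$ converge. An interval that shrinks to a point contributes a factor tending to $1$ in (10) and a term tending to $0$ in (11). On the other intervals the integrands have, uniformly, at most inverse square-root singularities, because the factor $\mu-\lambda$ compensates colliding endpoints. The limit therefore satisfies (10), and uniqueness gives continuity. Finally, $\Xi-2\mu$ is bounded, so $\Xi$ is onto. ∎

When $\kappa_\mu$ has a single gap $(r_-,r_+)$, integration gives
$$\Xi=\mu+\frac{r_++r_-}2\quad(r_-\le\mu\le r_+),\qquad\Xi=2\mu+\frac{(r_+-r_-)^2}{2(r_++r_--2\mu)}\quad\text{otherwise}.\tag{12}$$
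The cases $\mu=r_\pm$ give the rarefaction speeds of [6], and the second formula gives its contact shock speed. In general, when $\mu$ is a simple root of $P$, the condition $g'(\mu)=0$ identifies $\Xi(\mu)$ with the Whitham velocity of that root [17].

## IV. Key elements

From now on, $\mathbf S_0$ is a smooth profile that coincides with a wave of signed spectrum $\kappa_L$ for $x\le-x_0$ and with a wave of signed spectrum $\kappa_R$ for $x\ge x_0$. It is arbitrary in between.

### A. Solution of the initial value problem

Let $T_0(x)$ solve $T_x=UT$ for $\mathbf S_0$, with $T_0(0)=I$. Put $x_R=x_0$ and $x_L=-x_0$. For $\iota=L,R$ define
$$A_\iota=T_0(x_\iota)^{-1}\mathcal L_\iota(x_\iota)T_0(x_\iota),\qquad W_\iota=A_\iota/k_\iota .$$
The matrices $A_\iota$ are entire and symmetric. Let $\ell_\iota^\pm$ be the eigenlines of $W_\iota$ with eigenvalues $\pm1$.

Choose unimodular matrices $\Psi_\iota$, holomorphic at infinity, with
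$$\mathcal L_\iota(x_\iota)\Psi_\iota=k_\iota\Psi_\iota\sigma_3,\qquad\Psi_\iota^*J\Psi_\iota=\sqrt{\lambda^2-1}\,I.$$
This is possible because the eigenvectors are $J$-orthogonal. Put $\Phi_\iota=T_0(x_\iota)^{-1}\Psi_\iota e^{-i\lambda x_\iota\sigma_3/2}$, with columns $\varphi_{\iota1},\varphi_{\iota2}$. By (4),
$$\Phi_R^{-1}\Phi_L=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix},\qquad\alpha\alpha^*+\beta\beta^*=1 .$$

In an $SU(2)$ frame that diagonalizes $\mathbf S\cdot\boldsymbol\sigma$ and is parallel along $x$, the Lax pair becomes
$$U=-\tfrac i2\lambda\sigma_3+B_0,\qquad V=\tfrac i2\lambda^2\sigma_3+\lambda B_1+O(1),\tag{13}$$
with $B_0,B_1$ off-diagonal and independent of $\lambda$. After a constant phase is absorbed in $\Psi_L$, the standard Volterra estimates for this Zakharov–Shabat system [16] give
$$\alpha=1+O(\lambda^{-1})\quad(\operatorname{Im}\lambda\ge0),\qquad\beta=O\big(|\lambda|^{-1}e^{x_0|\operatorname{Im}\lambda|}\big).\tag{14}$$
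In horizontal strips $\beta$ decays faster than any power. This is because the series (5) of the smooth profile $\mathbf S_0$ equals $\mathcal L_\iota/k_\iota$ at $x_\iota$.

For $|\lambda|\ge\rho$, with $\rho$ large, let
$$\Phi=(\varphi_{L1}/\alpha,\ \varphi_{R2})\quad(\operatorname{Im}\lambda>0),\qquad\Phi=(\varphi_{R1},\ \varphi_{L2}/\alpha^*)\quad(\operatorname{Im}\lambda<0).$$
Then $\det\Phi=1$ and $\Phi^*J\Phi=\sqrt{\lambda^2-1}\,I$. Put $\theta=(\lambda x-\lambda^2t)/2$.

**Proposition 3.** *Equation (1) has a smooth global solution with initial value $\mathbf S_0$ for which*
$$T\Phi e^{i\theta\sigma_3}=G(x,t)\,M(x,t,\lambda),\qquad M=I+O(\lambda^{-1}),\qquad G\sigma_3G^{-1}=\mathbf S\cdot\boldsymbol\sigma,\tag{15}$$
*with $G\in SU(2)$. Any smooth solution with these data whose derivatives are bounded on a strip $0\le t\le t_1$ coincides with it there.*

*Proof. Solvability.* We seek an entire $\hat T$ such that $M=\hat T\Phi e^{i\theta\sigma_3}\to I$. Setting $M=\hat T$ for $|\lambda|<\rho$, as in [18], gives a Riemann–Hilbert problem on a circle and two real rays. Its jumps are unimodular, piecewise analytic, consistent at the intersections, and tend rapidly to $I$. Such a problem is Fredholm of index zero. If the homogeneous problem has only the zero solution, then $M$ exists, is smooth in $(x,t)$, and has a differentiable expansion in $1/\lambda$ [19].

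Let $\tau=(\tau_1,\tau_2)$ be an entire row with $\tau\Phi e^{i\theta\sigma_3}\to0$. Then $\tau J^{-1}\tau^*=o(1/\lambda)$. This function is therefore rational, with residues $|\tau_1(-1)|^2$ and $|\tau_2(1)|^2$ summing to zero. So it vanishes identically. Since $J>0$ on $(1,\infty)$, we get $\tau=0$.

*Reconstruction.* The same argument gives $\hat TJ^{-1}\hat T^*=NJ^{-1}N^\dagger$, where $N=(\hat T(-1)e_1,\hat T(1)e_2)$. The behavior at infinity gives $NN^\dagger=I$. Put $\gamma=\sqrt{\det N}$, $G=\gamma N^{-1}$ and $T=G\hat T$, and define $\mathbf S$ by (15). Then (4) holds.

By Liouville's theorem, $2iT_xT^{-1}$ and $2iT_tT^{-1}$ are symmetric polynomials with leading terms $\lambda\,\mathbf S\cdot\boldsymbol\sigma$ and $-\lambda^2\mathbf S\cdot\boldsymbol\sigma$. By (4), both satisfy $f(-1)=-f(1)$. They therefore equal $\langle\mathbf S\rangle$ and $\langle\mathbf B-\lambda\mathbf S\rangle+w\sigma_3$ for some real vector $\mathbf B$.

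By (15), the square of the second is $\lambda^4+O(\lambda^2)$, so $\mathbf B\cdot\mathbf S=0$. Compatibility reads $\mathbf S_x+\mathbf S\times\mathbf B=0$ and $\mathbf S_t=\mathbf B_x-w\,\mathbf S\times\mathbf e_z$. Hence $\mathbf B=\mathbf S\times\mathbf S_x$, and (1) holds.

*Identification.* Let $\tilde T$ be the transfer matrix of a solution with bounded derivatives, and let $\lambda\to\infty$ along a nonreal ray. The Riccati equation for (13) shows that solutions decaying as $x\to\pm\infty$ lie within an angle $O(1/\lambda)$ of a coordinate axis. The columns of $\tilde T\Phi$ are such solutions: at $t=0$ by construction, and later because the matrix $V$ in (2) is bounded in $x$. Integrating the logarithmic derivative of the large component from $(x_\iota,0)$ to $(x,t)$ gives $\tilde T\Phi e^{i\theta\sigma_3}=O(1)$.

Thus $\tilde TT^{-1}$, which is entire of order at most two, is bounded on every nonreal ray. By the Phragmén–Lindelöf theorem it is constant, and by (4) it equals $\pm I$. This proves the last assertion. The same argument at $t=0$, with $\tilde T=T_0$, shows that $\mathbf S(x,0)=\mathbf S_0(x)$. We choose the sign of $\gamma$ so that $T(0,0)=I$. ∎

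### B. Exceptional rays and local charts

Let $\mathcal Z$ be the set of points of the closed upper half-plane where $\ell_L^+=\ell_R^-$. By symmetry, $\ell_L^-=\ell_R^+$ at the conjugate points. The lines are holomorphic in $\lambda$, or in a square root of it near a branch point, and by (14) they differ for large $\lambda$. So $\mathcal Z$ is finite.

Let $\mathcal E$ consist of $\pm1$, the roots of $P_LP_R$, and those $\mu$ for which $\Gamma\cup\{\mu\}$ meets $\mathcal Z$. By Lemma 2(b), $\mathcal E$ is finite.

Fix $\mu_0\notin\mathcal E$ and $y_0>0$. We put
$$x=\Xi(\mu)t+y,\qquad|y|\le y_0,\qquad t\to\infty .$$
All estimates below are uniform in $y$, and in $\mu$ near $\mu_0$. The symbols $P,k,n$ now refer to $\kappa_\mu$.

The arc $\Gamma$ and its conjugate divide the plane into a domain $\Omega_R\supset(-\infty,\mu)$ and a domain $\Omega_L\supset(\mu,\infty)$. In $\Omega_\iota$ the ratio $k/k_\iota$ is holomorphic and has no zeros. At a point of $\Omega_\iota$ where $\operatorname{Im}g\ne0$, the *recessive line* is the eigenline of $W_\iota$ with eigenvalue $-\operatorname{sgn}\operatorname{Im}g$.

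The *special points* are $\mu$, $\infty$ and the roots of $P$. Near any other point we use holomorphic branches of $g,k,W_\iota$, continuing them together across a gap if necessary. There, a holomorphic traceless $W$ with $W^2=1$ is called *adapted* if it acts as $-\operatorname{sgn}\operatorname{Im}g$ on the recessive lines.

A *chart* consists of a disc $D$ on the Riemann sphere and two holomorphic matrices $X,Q$ on $D\setminus\{\infty\}$, with $\det X=1$. We require that $H=TX^{-1}$ be holomorphic on all of $D$, and that near each nonspecial point of $D$, for an adapted $W$,
$$Xe^{itgW}=O(1),\qquad X\,kW\,X^{-1}=Q+O(t^{-1/2}).\tag{16}$$

The choice of $W$ is immaterial. At a point where $\operatorname{Im}g=0$, both eigenlines of $W$ are prescribed. Where $\operatorname{Im}g>0$, let $W,W'$ be adapted, with eigenprojections $\Pi_\pm,\Pi'_\pm$. Then $\Pi_+\Pi'_-=0$, so
$$e^{-itgW}e^{itgW'}=\Pi_+\Pi_+'+\Pi_-\Pi_-'+e^{2itg}\,\Pi_-\Pi_+' .$$
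The first two terms intertwine $W'$ with $W$, and the last is exponentially small. Hence (16) for $W$ implies (16) for $W'$. The case $\operatorname{Im}g<0$ is the same.

We now construct a chart around every point of the sphere.

### C. Ordinary points, fixed edges and plateaus

Around a point of $\Omega_\iota$ take
$$X=\exp\big(-it(g-g_0)W_\iota\big),\qquad Q=(k/k_\iota)A_\iota .\tag{17}$$
If the point lies in a closed gap, $g_0$ is the value of $g$ at the ends of that gap. If it is a double root of $P$, $g_0$ is the value of $g$ there. Otherwise $g_0=0$. In each case $g_0$ is real and $(g-g_0)/k_\iota$ is holomorphic. So $X$ is holomorphic, and (16) holds with $W=W_\iota$.

Around a nonreal point of $\Gamma$ or its conjugate, the recessive lines from the two sides are distinct, since $\mu_0\notin\mathcal E$. They define an adapted $W$, and we take $X=e^{-itgW}$ and $Q=kW$.

The same construction, with $g-g(\mu)$ in place of $g$, works around $\mu$ when $\mu$ lies in gaps of both states. Indeed, $W$, $k$ and $g-g(\mu)$ all change sign across the gap.

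### D. A moving edge

Suppose that $\mu$ lies in a band of one state and a gap of the other. Define a conformal coordinate $\eta$ by $\frac23\eta^{3/2}=i(g-g(\mu))$, with $\eta>0$ on the gap.

Let $\omega=e^{2\pi i/3}$. The sectors $|\arg(\omega^j\eta)|<\pi/3$, $j=0,1,2$, carry three recessive lines. These extend holomorphically to a disc and are pairwise distinct. Span them by vectors $u_j$ with $u_0+u_1+u_2=0$. The functions $Y_j(\zeta)=\omega^j\mathrm{Ai}(\omega^j\zeta)$ also sum to zero, so we can define $X$ by
$$Xu_j=c(\lambda)\big(t^{1/6}Y_j(\zeta),\ t^{-1/6}Y_j'(\zeta)\big)^{\mathsf T},\qquad\zeta=t^{2/3}\eta .$$
Here $c$, which is independent of $t$, makes $\det X=1$.

Across two adjacent sectors, take the adapted $W$ whose eigenvectors are the corresponding $u_j$. By the Airy asymptotics [20], the images of its $\pm1$ eigenvectors are bounded multiples of
$$\big[(1,\mp\eta^{1/2})^{\mathsf T}+O(t^{-1})\big]e^{\mp itg}.$$
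Hence (16) holds with
$$Q=-k\eta^{-1/2}\begin{pmatrix}0&1\\ \eta&0\end{pmatrix}.$$
This matrix is holomorphic because $\mu$ is a simple root of $P$.

### E. A stationary point and the contact mechanism

Suppose that $\mu$ lies in bands of both states. Define $\eta^2=4i(g-g(\mu))$, with $\arg\eta\approx\arg(\lambda-\mu)-\pi/4$. The sectors $|\arg(i^{-j}\eta)|<\pi/4$, $j=0,\dots,3$, carry the recessive lines $\ell_L^+,\ell_R^-,\ell_R^+,\ell_L^-$ respectively. Span them by holomorphic vectors $u_j$. Adjacent lines are distinct. With brackets denoting determinants, put
$$\tau=\frac{[u_0,u_1][u_2,u_3]}{[u_0,u_3][u_2,u_1]}=\tfrac12+\tfrac14\operatorname{tr}W_LW_R\neq0 .$$

For real $\lambda$, (3) shows that $\frac12\operatorname{tr}W_LW_R$ is a scalar product of unit vectors. For $|\lambda|>1$ the product is Euclidean, so $\tau>0$. For $|\lambda|<1$ it is a Lorentzian product of timelike vectors, with modulus at least $1$ and sign $\kappa_L\kappa_R$. Therefore
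$$\tau(\mu)<0\iff\kappa_\mu\text{ changes sign at }\mu\iff k(\mu)=0 .$$
Write $\tau=e^{2\pi i\nu(\lambda)}$, where $\operatorname{Re}\nu(\mu)=0$ if $\tau>0$ and $\operatorname{Re}\nu(\mu)=\frac12$ if $\tau<0$. Shrink the disc so that $|\nu-\nu(\mu)|\le1/8$.

We use the parabolic cylinder model [13,15]; exponents with nonzero real part also occur in [21]. For $pq=-\nu$, the system $Y_\zeta=\left(\begin{smallmatrix}-\zeta/2&p\\q&\zeta/2\end{smallmatrix}\right)Y$ has the solutions
$$Y_{0},Y_2=\begin{pmatrix}D_\nu(\pm\zeta)\\ \mp qD_{\nu-1}(\pm\zeta)\end{pmatrix},\qquad Y_{1},Y_3=\begin{pmatrix}\mp ipD_{-\nu-1}(\mp i\zeta)\\D_{-\nu}(\mp i\zeta)\end{pmatrix}.$$
Their determinants follow from the asymptotics of $D_\nu$ and its value at zero [20]:
$$[Y_0,Y_1]=[Y_2,Y_3]=e^{i\pi\nu/2},\qquad[Y_0,Y_3]=[Y_2,Y_1]=e^{-i\pi\nu/2},$$
$$[Y_0,Y_2]=\frac{\sqrt{2\pi}\,q}{\Gamma(1-\nu)},\qquad[Y_1,Y_3]=-\frac{i\sqrt{2\pi}\,p}{\Gamma(1+\nu)}.$$

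Since $\tau=e^{2\pi i\nu}$, we can rescale the $u_j$ to have the first four determinants. We then define $p(\lambda)$ and $q(\lambda)$ by requiring the last two. The Plücker relation and the reflection formula for the gamma function give $pq=-\nu$. Hence there is a holomorphic unimodular $X_0$ with $X_0u_j=Y_j(\sqrt t\,\eta)$ for all four $j$.

For two adjacent sectors, with the even index written first, the asymptotics give
$$t^{-\nu\sigma_3/2}X_0\,(u_{\rm even},u_{\rm odd})=\begin{pmatrix}1&b\\c&1\end{pmatrix}\Lambda\,e^{-itg\sigma_3},\qquad b=\frac{p\,t^{-1/2-\nu}}{\eta},\quad c=-\frac{q\,t^{-1/2+\nu}}{\eta}.$$
Here $\Lambda$ is diagonal and bounded with its inverse, and each of the four entries has relative error $O(t^{-1})$.

Write $b=b_0/(\lambda-\mu)+b_1$ and $c=c_0/(\lambda-\mu)+c_1$, with $b_1,c_1$ holomorphic. Put
$$X=\begin{pmatrix}1&-b_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-c_1&1\end{pmatrix}t^{-\nu\sigma_3/2}X_0 .$$
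Away from $\mu$ the sizes are as follows.

- If $\tau>0$, then $b,b_1,c,c_1=O(t^{-3/8})$ and $b_0,c_0=O(t^{-1/2})$.
- If $\tau<0$, then $b,b_1=O(t^{-7/8})$, $c,c_1=O(t^{1/8})$, $b_0=O(t^{-1})$ and $c_0=O(1)$.

In both cases multiplication gives
$$X\,(u_{\rm even},u_{\rm odd})=\left[\begin{pmatrix}1&0\\c_0/(\lambda-\mu)&1\end{pmatrix}+O(t^{-1/2})\right]\Lambda\,e^{-itg\sigma_3}.$$
So (16) holds with
$$Q=k\sigma_3\quad(\tau>0),\qquad Q=k\begin{pmatrix}1&0\\2c_0/(\lambda-\mu)&-1\end{pmatrix}\quad(\tau<0).$$
The second matrix is holomorphic because $k(\mu)=0$. Thus the double root in $P$ absorbs a pole term that does not decay with time.

### F. The point at infinity

Enlarge $\rho$ so that, for $|\lambda|\ge\rho$, $\Gamma$ lies in $|\arg\lambda-\pi/2|<\pi/8$ and $|\operatorname{Im}g|\ge\frac14|\lambda||\operatorname{Im}\lambda|$ in the two quarter-plane sectors centered on the real axis. Put
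$$\delta=\exp\Big(\frac1{2\pi i}\int_\rho^\infty\frac{\ln|\alpha(\lambda')|^2}{\lambda'-\lambda}\,d\lambda'\Big),\qquad\vartheta=tg+\tfrac12\lambda y .$$
The four diagonal rays cut out four sectors. Define $Z$ by letting $Z\delta^{-\sigma_3}$ equal

- $\Phi$ in the top and bottom sectors;
- $\Phi_R$ in the left sector;
- $\Phi_L\alpha^{-\sigma_3}$ and $\Phi_L(\alpha^*)^{\sigma_3}$ in the upper and lower halves of the right sector.

Then $Z$ has no jump on the real axis, and $W=Z\sigma_3Z^{-1}$ is adapted.

In the lateral sectors, $Z\delta^{-\sigma_3}$ differs from $\Phi$ by a unipotent triangular factor. After conjugation by $e^{i\vartheta\sigma_3}$, its off-diagonal entry is, up to sign,
$$(\beta/\alpha)e^{2i\vartheta},\qquad(\beta^*/\alpha^*)e^{-2i\vartheta},\qquad\alpha\beta^*e^{-2i\vartheta},\qquad\alpha^*\beta e^{2i\vartheta}$$
in the upper left, lower left, upper right and lower right parts respectively. By (14), these entries tend to zero at infinity and are $O(e^{-\varepsilon t|\lambda|^2})$ on the rays, for some $\varepsilon>0$. Also, $\vartheta-\theta$ is holomorphic at infinity. So, by (15), $TZe^{i\vartheta\sigma_3}$ has a limit at infinity, and its only jumps are exponentially small ones on the rays.

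Let $E\to I$ solve the small-norm Riemann–Hilbert problem with these jumps for $|\lambda|\ge2\rho$. Then $E-I$ is exponentially small in $t$ for $|\lambda|\ge3\rho$, and so is each coefficient of its expansion at infinity [13]. The pair
$$X=Ee^{-i\vartheta\sigma_3}Z^{-1},\qquad Q=k\sigma_3$$
is a chart on $|\lambda|>3\rho$.

Along the imaginary axis, $TWT^{-1}=GM\sigma_3M^{-1}G^{-1}$ solves the equations in (5). The series of the solution is therefore the expansion of
$$\mathcal W=HE\sigma_3E^{-1}H^{-1}.\tag{18}$$

## V. Classification

### A. Arbitrary finite-gap states

**Theorem.** *Let $\mathbf S$ be the solution in Proposition 3, and let $K\subset\mathbb R\setminus\mathcal E$ be compact. For every integer $m\ge0$ and every $y_0>0$, there are $C$ and $t_0$ with the following property. For all $\mu\in K$ and $t\ge t_0$, there is a wave $\tilde{\mathbf S}$ with signed spectrum $\kappa_\mu$ such that*
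$$\big\|\mathbf S\big(\Xi(\mu)t+\cdot\,,t\big)-\tilde{\mathbf S}\big\|_{C^m[-y_0,y_0]}\le Ct^{-1/2}.$$

*Proof.* By compactness it suffices to treat $\mu$ near one point $\mu_0$.

Choose finitely many charts $(D_j,X_j,Q_j)$, each valid on a slightly larger disc, such that smaller discs $D_j'\Subset D_j$ cover the sphere. We arrange that each special point lies in only one closed disc. Among the centers we include $\pm1$, a nonspecial point of each band in $(-1,1)$, and a nonspecial point $\lambda_0>1$.

*Step 1: the matrices $H_j=TX_j^{-1}$ are bounded.* By (16), $X_jX_l^{-1}=O(1)$ on overlaps. Let
$$\mathcal N=\max_j\sup_{D_j'}\|H_j\|,$$
which is finite for each $t$ and at least $1$. Then $\|H_j\|\le C\mathcal N$ on all of $D_j$.

On the real diameter of the disc around $\lambda_0$, $T$ is bounded by (4), and $X$ is bounded because $g$ is real. The two-constants theorem for $\ln\|H\|$ gives $\|H\|\le C\mathcal N^{a}$ on the corresponding smaller disc, with $a<1$.

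This bound passes to an open subset of each neighboring disc, where the theorem applies again. After finitely many steps we have $\mathcal N\le C\mathcal N^{a'}$ with $a'<1$. Hence $\mathcal N=O(1)$. Since $\det H_j=1$, the inverses are bounded too.

*Step 2: a polynomial matrix emerges.* Put $F_j=H_jQ_jH_j^{-1}$. On an overlap, (16) shows that both $F_j$ and $F_l$ equal $TkWT^{-1}+O(t^{-1/2})$.

Glue the $F_j$ with a partition of unity. The $\bar\partial$ derivative of the result is $O(t^{-1/2})$ and has compact support in $\mathbb C$. Subtracting its Cauchy transform leaves an entire matrix of growth $O(\lambda^n)$. This is a polynomial $\mathcal L$ with bounded coefficients, and
$$\mathcal L=F_j+O(t^{-1/2})\quad\text{on each }D_j.\tag{19}$$

*Step 3: it has the signed spectrum $\kappa_\mu$.* On a disc with real center in $\Omega_\iota$, (17) gives exactly
$$F_j=(k/k_\iota)\,TA_\iota T^{-1}.\tag{20}$$
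This matrix is symmetric and has square $P$. Its entry $f$ therefore vanishes at $\pm1$ whenever $P$ does. By the conservation of signs in Sec. II, $\kappa_\iota f/k\ge1$ on the bands in $(-1,1)$.

By (19), we can change $\mathcal L$ by $O(t^{-1/2})$ so that it lies in the space $\mathcal V$ of Lemma 1. It then satisfies $\mathcal L^2=P+O(t^{-1/2})$ and has the signs (9) at the chosen band points. All its limit points, as $t\to\infty$ and $\mu\to\mu_0$, thus lie in the compact set $\mathcal M(\kappa_{\mu_0})$. By Lemma 1 and the implicit function theorem, a further change of size $O(t^{-1/2})$ puts $\mathcal L$ in $\mathcal M(\kappa_\mu)$.

By (18) and (19), each coefficient of $\mathcal W$ differs from the corresponding coefficient of $\mathcal L/k$ by $O(t^{-1/2})$. So the first $m$ derivatives of $\mathbf S$ at $x$, together with its value, agree to this accuracy with those of the wave determined by $\mathcal L$.

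*Step 4: one wave serves for the whole interval.* Denote by $\mathcal L(y)$ the matrix obtained at $x=\Xi(\mu)t+y$. Let $\tilde{\mathcal L}(y)$ solve (6) with $\tilde{\mathcal L}(0)=\mathcal L(0)$, and let $\tilde{\mathbf S}$ be its wave.

The matrix $F$ in (20) solves $F_y=[U,F]$, with $U$ built from $\mathbf S$. Put $\Delta(y)=\sup\|F-\tilde{\mathcal L}\|$ over that disc. By Step 3 and the equivalence of norms on polynomials, both $\mathcal L-\tilde{\mathcal L}$ and $\mathbf S-\tilde{\mathbf S}$ are $O(\Delta+t^{-1/2})$. Subtracting the two differential equations gives
$$\Delta(y)\le Ct^{-1/2}+C\Big|\int_0^y\Delta\Big| .$$
Gronwall's inequality yields $\mathcal L(y)-\tilde{\mathcal L}(y)=O(t^{-1/2})$. With Step 3 this proves the theorem. ∎

### B. Constant states

The theorem covers all constant states with $|v|,|w|\le1$. We now list the generic ones, with $|v|,|w|<1$, $|v|\ne|w|$ and four distinct invariants $r_\pm^{L,R}$. There are six orderings of the invariants and sixteen choices of signs. By (7), all 96 combinations occur.

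Each pattern is read from left to right by letting $\mu$ increase, with $x/t=\Xi(\mu)$. For $\mu<-1$ the local wave is the left state, and for $\mu>1$ it is the right state, up to rotation about $\mathbf e_z$. For $|\mu|<1$, with $I_\iota=(r_-^\iota,r_+^\iota)$, formula (9) gives the following.

| Position of $\mu$ | Signs | Roots of $P$ | Local wave |
|---|---|---|---|
| below both gaps | $\kappa_-^L=\kappa_-^R$ | $r_\pm^L$ | left state |
| below both gaps | $\kappa_-^L\ne\kappa_-^R$ | $\mu,\mu,r_\pm^L$ | contact shock |
| in $I_L$, below $I_R$ | any | $\mu,r_+^L$ | rarefaction |
| in $I_R$, below $I_L$ | any | $r_-^R,\mu,r_\pm^L$ | cnoidal shock |
| in both gaps | any | $r_-^R,r_+^L$ | plateau |
| above $I_L$, below $I_R$ | $\kappa_+^L=\kappa_-^R$ | none | $w=\kappa_-^R$ |
| above $I_L$, below $I_R$ | $\kappa_+^L\ne\kappa_-^R$ | $\mu,\mu$ | $v=\kappa_-^R$, $w=vx/2t$ |
| above $I_R$, below $I_L$ | $\kappa_-^L=\kappa_+^R$ | $r_\pm^R,r_\pm^L$ | unmodulated cnoidal wave |
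| above $I_R$, below $I_L$ | $\kappa_-^L\ne\kappa_+^R$ | $r_\pm^R,\mu,\mu,r_\pm^L$ | **two-phase wave** |
| in $I_R$, above $I_L$ | any | $r_-^R,\mu$ | rarefaction |
| in $I_L$, above $I_R$ | any | $r_\pm^R,\mu,r_+^L$ | cnoidal shock |
| above both gaps | $\kappa_+^L\ne\kappa_+^R$ | $r_\pm^R,\mu,\mu$ | contact shock |
| above both gaps | $\kappa_+^L=\kappa_+^R$ | $r_\pm^R$ | right state |

Throughout the table, the outer bands have the signs $\kappa_-^R$ and $\kappa_+^L$. Inserting them in (7) and (8) removes the fourfold ambiguity. In particular, the plateau is given by
$$w-v=\kappa_+^L\sqrt{(1-r_-^R)(1-r_+^L)},\qquad w+v=\kappa_-^R\sqrt{(1+r_-^R)(1+r_+^L)} .$$

For the example $v_L=v_R=0$, $w_L=-0.5$, $w_R=0.7$, the table gives a contact shock, a rarefaction, a plateau, a cnoidal shock and a second contact shock. This is the sequence found in [6]. The linear profile in the seventh row is the one obtained for a domain wall in [8].

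### C. The two-phase element

The ninth row occurs exactly when
$$r_+^R<r_-^L,\qquad(w_R-v_R)(w_L+v_L)<0.\tag{21}$$
This holds in eight of the 96 cases. If both states lie in the same KB triangle, where $|v|>|w|$, the second inequality is automatic. An example is $v_L=v_R=12/13$, $w_L=-w_R=3/5$, for which $I_L=-I_R=(16/65,\,56/65)$. For these two triangles, Sec. V B of [6] predicts an unmodulated cnoidal wave in the central region (its case F). That prediction is incorrect.

**Corollary.** *Assume (21), and let $\mu\in(r_+^R,r_-^L)\setminus\mathcal E$. No limit of $\mathbf S(\Xi(\mu)t+\cdot\,,t)$ as $t\to\infty$ is the profile of a traveling wave, even with uniform precession allowed. For large $t$, its distance in $C[-1,1]$ from the set of all cnoidal waves with invariants $r_\pm^R,r_\pm^L$ is bounded below by a positive constant.*

*Proof.* By the theorem, every limit is a wave whose matrix $\mathcal L$ has degree three and no zeros.

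A profile traveling at speed $c$ and precessing at rate $\Omega$ has a solution of (6) of degree two, namely
$$\mathcal L'=-2i\big(V+cU+\tfrac i2\Omega\sigma_3\big).$$
Uniqueness in (5) would give $\mathcal L'=\phi\,\mathcal L$ for a rational scalar function $\phi$. This function has no poles, since $\mathcal L$ has no zeros, and it vanishes at infinity. So $\phi=0$, a contradiction.

The same argument applies to the degree-two matrix of a cnoidal wave. Waves are analytic in $x$, so the two families remain disjoint when restricted to $[-1,1]$. Both are compact, and hence lie a positive distance apart. ∎

The new element can be viewed as a contact shock on a cnoidal background. Four Riemann invariants stay constant, while a double one sweeps across the middle band.

## VI. Discussion and conclusion

The results can be summarized in four points.

(i) The Riemann invariants alone do not determine the wave pattern, but the invariants and band signs together do. The splicing rule (9) replaces the case-by-case construction, and it holds for boundary waves with any number of phases.

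(ii) A contact shock occurs when two bands of opposite sign meet at the threshold. The exponent of the local model then has real part $1/2$, and a term that normally decays like $t^{-1/2}$ remains finite.

(iii) For constant states, 88 of the 96 generic patterns consist of the elements described in [6]. The remaining eight contain a two-phase wave.

(iv) The pattern does not depend on how the two states are joined. Solitons and spectral singularities created by the junction change it on only finitely many rays.

The theorem has limits. It determines the local family of waves but gives no formula for their phases, and it does not describe the layers around the exceptional rays. The junction must be smooth and of finite width, although it may be arbitrarily steep; the constants depend on it. We have not shown that the solution of Proposition 3 has bounded derivatives on whole strips, only that any such solution coincides with it. Modulationally unstable states with $|v|>1$ have complex branch points and are not covered.
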